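\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\vd}{\,\md}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
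\begin{frontmatter}
\title{Necessary and sufficient conditions for $W^{2,p}$-solvability of parabolic SPDEs in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Dirichlet problem for parabolic SPDEs with gradient noise is studied in $W^{2,p}$ with the weight $\dist(x,\pd G)^\gamma$. For $-1<\gamma<p-1$, which includes the unweighted case, it is well posed if and only if the noise is tangent to the boundary. Here VMO coefficients, mixed norms and weights in time are allowed. For $p-1<\gamma<2p-1$ and uniformly continuous coefficients, it is well posed if and only if $\gamma>2p-1-\lambda$, where $\lambda$ is a Brownian survival exponent determined by $p$ and the normal component of the noise. This gives the sharp range of weights in the Krylov--Lototsky theory.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $G\subset\R^n$ be a domain and $w^1,w^2,\dots$ independent Wiener processes. We study the Dirichlet problem
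\begin{equation}\label{eq:main}
\md u=(a^{ij}D_{ij}u+f)\vd t+(\sigma^{ik}D_iu+g^k)\vd w^k_t\ \text{ in }(0,T]\times G,\qquad u|_{\pd G}=0 .
\end{equation}
The coefficients are random, only measurable in time, and for some $\kappa,K>0$ satisfy
\begin{equation}\label{eq:par}
\kappa I+\sigma\sigma^*\le 2a\le KI .
\end{equation}
Repeated indices are summed, and we abbreviate the right-hand side of the equation to $(aD^2u+f)\vd t+(\sigma Du+g)\vd w$. Our aim is to decide exactly when $|D^2u|^p$, $p\ge2$, is integrable up to the boundary against the weight $\dist(x,\pd G)^\gamma$.

In the whole space, parabolicity and some spatial regularity of the coefficients suffice for an $L^p$-theory \cite{Kr99}. At a boundary they do not: Krylov \cite{Kr03} showed that even with constant coefficients the boundary H\"older exponent of a solution can be arbitrarily small. Two remedies have been developed.

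The first is to impose compatibility conditions, as Flandoli \cite{Fl} did for $p=2$. Du \cite{Du} introduced the condition
\begin{equation}\label{eq:tan}
\bm n(x)\cdot\sigma^{\cdot k}(t,x)=0\quad\text{for all }x\in\pd G,\ k\ge1,\ \text{ for a.e. }(t,\omega),
\end{equation}
where $\bm n$ is the unit normal. He proved that it yields unique solvability in $L^p(\Omega\times(0,T);W^{2,p}(G))$ if $a$ is uniformly continuous in $x$, $\sigma$ is Lipschitz and $g|_{\pd G}=0$, and he gave one-dimensional examples in which solvability fails without it. A Schauder theory under \eqref{eq:tan} has since been obtained in \cite{Du26}. Estimates with unequal exponents in time and space and with weights in time, which are the linear input for the nonlinear theory of \cite{AV22}, were proved for gradient noise on $\R^n$ and on the torus in \cite{PV,AV24}.

The second remedy, due to Krylov \cite{Kr94}, is to use a large $\gamma$. The strength of the noise across the boundary is measured by
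\begin{equation}\label{eq:rho}
\rho_*=\sup_{x\in\pd G}\esssup_{t,\omega}\frac{\sum_k(\bm n\cdot\sigma^{\cdot k})^2}{2a^{ij}\bm n_i\bm n_j}\in[0,1).
\end{equation}
The results of Krylov and Lototsky \cite{KL}, Kim \cite{Kim} and Krylov \cite{Kr09}, stated there in terms of $\theta=\gamma-p+n$, cover at most the range
\begin{equation}\label{eq:KL}
2p-1-\frac{p}{1+(p-1)\rho_*}<\gamma<2p-1 .
\end{equation}
Finding the sharp range is recorded as an open problem by Kim and Ryu \cite[Remark 2.8]{KR}. The closest result is that of Ledger \cite{Le}. For constant coefficients on a half line and $f=g=0$, he found the sharp weighted $L^2$-regularity by relating it to planar Brownian motion in a wedge.

We give a necessary and sufficient condition in both settings. For $-1<\gamma<p-1$, Theorem \ref{thm:A} states that well-posedness is equivalent to \eqref{eq:tan}. Its sufficiency part extends the main theorem of \cite{Du} to discontinuous $a$, to mixed norms, and to weights in time and space. For $p-1<\gamma<2p-1$, Theorem \ref{thm:B} states that well-posedness is equivalent to
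\[
\gamma>2p-1-\lambda(p,\rho_*),
\]
with $\lambda$ defined in \eqref{eq:lambda} below. For $p=2$ one has $\lambda=\pi/\arccos(-\rho_*)$, which is Ledger's wedge exponent, and the range is strictly larger than \eqref{eq:KL} whenever $\rho_*>0$. As $p\to\infty$, $\lambda$ tends to infinity, whereas the fraction in \eqref{eq:KL} stays below $1/\rho_*$.

\begin{example}
Take $p=2$ and $\md u=(u_{xx}+f)\vd t+(u_x+g)\vd w$ on $G=(0,1)$, so that $\rho_*=1/2$. The range \eqref{eq:KL} is $5/3<\gamma<3$. The problem is in fact well posed for $3/2<\gamma<3$, and it is not well posed for $-1<\gamma\le3/2$, $\gamma\ne1$.
\end{example}

Several of our tools are borrowed. Random translations and averaging over an added noise come from \cite{Kr99}, the $L^p$ energy estimate with Hardy's inequality from \cite{KL}, and the localization scheme from \cite{Du}. Feynman--Kac formulas like Lemma \ref{lem:FK} appear in \cite{GG,Le}. The main new step is to turn the decay of one survival probability into a maximal regularity estimate for arbitrary random data and coefficients.

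Section \ref{sec:results} states the results. Section \ref{sec:suff} proves sufficiency: we treat two model equations in a half space, derive the a priori estimate in $G$, and then solve the problem. Necessity is proved in Section \ref{sec:nec}.

\section{Notation and main results}\label{sec:results}

The filtered probability space $(\Omega,\F,\F_t,\PP)$ satisfies the usual conditions, and $\mathcal P$ is its predictable $\sigma$-field. We write $\Rp=\{x=(x_1,x'):x_1>0\}$, $B_r^+=B_r(0)\cap\Rp$ and $\sigma^i=(\sigma^{ik})_k\in\ell^2$.

\begin{defn}
We write $G\in\mathcal C^2$ if $\pd G\ne\emptyset$ and there are $K_0,r_0>0$ such that each $x_0\in\pd G$ has a chart, that is, a diffeomorphism $\psi$ on $B_{r_0}(x_0)$ with $\psi(x_0)=0$ and $\|\psi\|_{C^2}+\|\psi^{-1}\|_{C^2}\le K_0$, in which $G=\{\psi_1>0\}$ and $\pd G=\{\psi_1=0\}$. The domain may be unbounded.
\end{defn}

Fix $G\in\mathcal C^2$, $T>0$, $p\ge2$ and $\gamma\in(-1,2p-1)\setminus\{p-1\}$. Put $d(x)=\min\{1,\dist(x,\pd G)\}$. Let $W^{m,p}_\gamma$ consist of the functions whose derivatives of order at most $m$ lie in $L^p_\gamma=L^p(G,d^\gamma\md x)$, and set
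\[
X_0=L^p_\gamma,\qquad X_1=\text{closure of }C_0^\infty(G;\ell^2)\text{ in }W^{1,p}_\gamma(\ell^2),\qquad X_2=\{u\in W^{2,p}_\gamma:u|_{\pd G}=0\}.
\]
We use the following standard facts (see \cite{Ku,LV}). First,
\begin{equation}\label{eq:interp}
\|Du\|_{X_0}\le C(\eps\|u\|_{X_2}+\eps^{-1}\|u\|_{X_0}),\qquad 0<\eps\le1 .
\end{equation}
If $\gamma<p-1$, then $W^{1,p}_\gamma(\ell^2)$ has a bounded trace operator, whose kernel is $X_1$. If $\gamma>p-1$, then $X_1=W^{1,p}_\gamma(\ell^2)$, and Hardy's inequality gives
\begin{equation}\label{eq:hardy}
\|d^{-1}g\|_{X_0}\le C\|g\|_{X_1},\qquad \|d^{-2}u\|_{X_0}+\|d^{-1}Du\|_{X_0}\le C\|u\|_{X_2}.
\end{equation}

The exponents in time satisfy
\begin{equation}\label{eq:exp}
q>2\ \text{ and }\ 0\le\alpha<q/2-1,\qquad\text{or}\qquad q=p=2\ \text{ and }\ \alpha=0 .
\end{equation}
For $\tau\le T$ put $\X_m(\tau)=L^q(\Omega\times(0,\tau),\mathcal P,t^\alpha\md t\vd\PP;X_m)$; we often omit $\tau$. A \emph{solution} is an element of $\X_2(\tau)$ that satisfies \eqref{eq:main} in the sense of distributions. The equation then holds as an identity in $X_0$. Initial data are zero unless stated otherwise.

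\begin{defn}
Problem \eqref{eq:main} is \emph{well posed} if there is a constant $C$ such that for all $\tau\le T$, $f\in\X_0(\tau)$ and $g\in\X_1(\tau)$ it has a unique solution on $[0,\tau]$, and
\begin{equation}\label{eq:est}
\|u\|_{\X_2(\tau)}\le C\big(\|f\|_{\X_0(\tau)}+\|g\|_{\X_1(\tau)}\big).
\end{equation}
\end{defn}

\begin{assumption}\label{ass:coef}
The functions $a=a^*$ and $\sigma$ are $\mathcal P\times\mathcal B(\bar G)$-measurable and satisfy \eqref{eq:par}, and $|\sigma(t,x)-\sigma(t,y)|\le L|x-y|$. There is an increasing function $\varpi$ with $\varpi(0+)=0$ such that for all $(t,\omega)$, $x\in\bar G$ and $r>0$,
\begin{equation}\label{eq:vmo}
\frac1{|B|^2}\int_B\int_B|a(t,y)-a(t,z)|\vd y\vd z\le\varpi(r),\qquad B=B_r(x)\cap G .
\end{equation}
\end{assumption}

\begin{thm}\label{thm:A}
Let $-1<\gamma<p-1$, and let \eqref{eq:exp} and Assumption \ref{ass:coef} hold. Then \eqref{eq:main} is well posed if and only if \eqref{eq:tan} holds. In that case the constant in \eqref{eq:est} depends only on $n,p,q,\alpha,\gamma,\kappa,K,L,\varpi,K_0,r_0$ and $T$.
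\end{thm}

To state the second theorem, let $W$ and $B$ be independent real Wiener processes. For $\rho\in[0,1)$ and $x>0$ define
\begin{equation}\label{eq:lambda}
\begin{gathered}
m_{p,\rho}(x)=\E\Big[\PP\big(x+\sqrt\rho\,W_t+\sqrt{1-\rho}\,B_t\ge0\text{ for all }t\le1\,\big|\,W\big)^p\Big],\\
\lambda(p,\rho)=\liminf_{x\downarrow0}\frac{\log m_{p,\rho}(x)}{\log x}.
\end{gathered}
\end{equation}

\begin{thm}\label{thm:B}
Let $p-1<\gamma<2p-1$, $q=p$ and $\alpha=0$. Let Assumption \ref{ass:coef} hold, and suppose that $|a(t,x)-a(t,y)|\le\varpi(|x-y|)$. Then \eqref{eq:main} is well posed if and only if
\begin{equation}\label{eq:range}
\gamma>2p-1-\lambda(p,\rho_*).
\end{equation}
In that case the constant in \eqref{eq:est} depends only on $\rho_*$ and the quantities listed in Theorem \ref{thm:A}.
\end{thm}

\begin{lem}\label{lem:lambda}
We have $\lambda(p,0)=p$, $\lambda(2,\rho)=\pi/\arccos(-\rho)$, and
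\[
1<\lambda(2,\rho)\le\lambda(p,\rho)\le\tfrac p2\lambda(2,\rho)\le p .
\]
Moreover, $\lambda(p,\rho)\to\infty$ as $p\to\infty$.
\end{lem}

\begin{proof}
The case $\rho=0$ follows from the reflection principle. For integer $p$, $m_{p,\rho}(x)$ is the probability that $p$ Brownian motions with pairwise correlation $\rho$, started at $x$, stay nonnegative until time $1$. A linear map turns this into the survival probability of a standard Brownian motion in a cone of $\R^p$. By \cite{BS} it is asymptotic to $cx^\lambda$, where $\lambda$ is the degree of the positive homogeneous harmonic function that vanishes on the boundary of the cone. For $p=2$ the cone is a wedge of angle $\arccos(-\rho)$, which gives the formula. The inequalities follow from $m_{2,\rho}^{p/2}\le m_{p,\rho}\le m_{2,\rho}$.

The cone occupies the fraction $s_p=\E[\PP(\sqrt\rho W_1+\sqrt{1-\rho}B_1\ge0\,|\,W)^p]$ of the sphere, and $s_p\to0$. The Friedland--Hayman inequality \cite{FH} gives $\lambda\ge\frac12\log\frac1{4s_p}$. Since $\lambda$ is nondecreasing in $p$, the last assertion follows.
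\end{proof}

Semilinear terms and initial data can be added. Put $X_{\rm tr}=(X_0,X_2)_{1-(1+\alpha)/q,\,q}$.

\begin{cor}\label{cor:semi}
Assume the hypotheses of Theorem \ref{thm:A} and \eqref{eq:tan}, or those of Theorem \ref{thm:B} and \eqref{eq:range}. Let $f(t,u)\in X_0$ and $g(t,u)\in X_1$ be predictable for each $u\in X_2$, with $f(\cdot,0)\in\X_0(T)$ and $g(\cdot,0)\in\X_1(T)$. Suppose that for each $\eps>0$ there is $K_\eps$ such that
\[
\|f(t,u)-f(t,v)\|_{X_0}+\|g(t,u)-g(t,v)\|_{X_1}\le\eps\|u-v\|_{X_2}+K_\eps\|u-v\|_{X_0}.
\]
Then for each $u_0\in L^q(\Omega,\F_0;X_{\rm tr})$, problem \eqref{eq:main} with free terms $f(t,u)$, $g(t,u)$ and $u(0)=u_0$ has a unique solution, and
\[
\|u\|_{\X_2(T)}\le C\big(\|f(\cdot,0)\|_{\X_0(T)}+\|g(\cdot,0)\|_{\X_1(T)}+\|u_0\|_{L^q(\Omega;X_{\rm tr})}\big).
\]
\end{cor}

For $\gamma=\alpha=0$ and $q=p$, $X_{\rm tr}$ is the space of $W^{2-2/p,p}$-functions with zero trace. We then recover \cite[Theorem 2.5]{Du}, with \eqref{eq:vmo} in place of uniform continuity. The H\"older continuity asserted there carries over, because it comes from an embedding of the solution space that does not involve the coefficients.

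We do not treat the value $\gamma=p-1$, at which Hardy's inequality fails. We also do not prove Theorem \ref{thm:B} for $q\ne p$ or for discontinuous $a$.

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}: sufficiency}\label{sec:suff}

After changing the coefficients on a null set of $(t,\omega)$, we may assume that \eqref{eq:tan}, or the bound by $\rho_*$, holds everywhere. All constants are independent of $\tau$.

\subsection{Model equations in a half space: tangent noise}

In this subsection $-1<\gamma<p-1$, and the spaces $X_m$ are taken over $\cO=\Rp$, or over $\cO=\R^n$ with $d\equiv1$. For a sequence $h=(h_l)$, let $\tn h_m$ be its norm in $L^q(\Omega\times(0,\tau),t^\alpha\md t\vd\PP;\ell^p(X_m))$. We need two known results.

\begin{lem}\label{lem:known}
\emph{(a)} Let $b(t,x)$ be nonrandom, measurable and symmetric, satisfy $\kappa I\le2b\le KI$, and satisfy \eqref{eq:vmo} on $\cO$. Let $\mathrm w$ be a Muckenhoupt $A_p$ weight on $\R$. Then every $h\in C^1([0,\tau];X_2)$ with $h(0)=0$ satisfies
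\[
\int_0^\tau\|h\|_{X_2}^p\mathrm w\vd t\le C\int_0^\tau\|\pd_th-bD^2h\|_{X_0}^p\mathrm w\vd t,
\]
where $C$ depends only on $n,p,\gamma,\kappa,K,\varpi,T$ and an upper bound for the $A_p$ constant of $\mathrm w$.

\emph{(b)} Under \eqref{eq:exp}, the solutions of $\md z_l=(\Delta z_l-z_l)\vd t+g_l\vd w$ in $\cO$ with zero initial and boundary values satisfy $\tn z_2\le C\tn g_1$.
\end{lem}

Part (a) is a case of the theorems of Dong and Kim \cite[Theorems 6.3 and 6.4]{DK}, since $d^\gamma$ is an $A_p$ weight. Part (b) is the stochastic maximal regularity theorem of \cite{NVW}, with the weight in time from \cite{AV20}. That theorem applies to any invertible operator with a bounded $H^\infty$-calculus of angle less than $\pi/2$ on an $L^p$ space, $p\ge2$. We use it for $1-\Delta$ acting diagonally on $\ell^p(L^p(\R^n,\mathrm v))$ with $\mathrm v\in A_p$ (see \cite{LV}), after an odd reflection if $\cO=\Rp$.

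\begin{prop}\label{prop:A}
Let $a_l(t,x)$ and $\sigma_l(t)$, $l=1,2,\dots$, satisfy Assumption \ref{ass:coef} on $\cO$ uniformly in $l$. If $\cO=\Rp$, assume that $\sigma_l^1=0$. Let $v_l$ solve \eqref{eq:main} with these coefficients and with data $f_l,g_l$. If $\tn v_2<\infty$, then $\tn v_2\le C(\tn f_0+\tn g_1)$.
\end{prop}

\begin{proof}
Put $\xi_l(t)=\int_0^t\sigma_l\vd w$ and $\hat v_l(t,x)=v_l(t,x-\xi_l(t))$, and define $\hat a_l,\hat f_l,\hat g_l$ likewise. These translations preserve $\cO$, the norms of $X_m$, and \eqref{eq:vmo}. By the It\^o--Wentzell formula \cite{Kr11},
\[
\md\hat v_l=(b_lD^2\hat v_l+\hat f_l-\sigma_l^{ik}D_i\hat g_l^k)\vd t+\hat g_l\vd w,\qquad b_l=\hat a_l-\tfrac12\sigma_l\sigma_l^* .
\]
Let $z_l$ be given by Lemma \ref{lem:known}(b) with the data $\hat g_l$. Then $h_l=\hat v_l-z_l$ satisfies
\[
\pd_th_l-b_lD^2h_l=F_l:=\hat f_l-\sigma_l^{ik}D_i\hat g_l^k+(b_l-I)D^2z_l+z_l,
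\]
and $\tn F_0\le C(\tn f_0+\tn g_1)$.

Fix $\omega$. For finitely many functions $h_l\in C^1([0,\tau];X_2)$ vanishing at $t=0$, sum Lemma \ref{lem:known}(a) over $l$. The resulting inequality holds for every $A_p$ weight. Rubio de Francia's extrapolation theorem \cite[Section 7.5]{Gr} extends it to the exponent $q$ and the weight $|t|^\alpha\in A_q$:
\[
\int_0^\tau\|h\|^q_{\ell^p(X_2)}t^\alpha\vd t\le C\int_0^\tau\|(\pd_th_l-b_lD^2h_l)_l\|^q_{\ell^p(X_0)}t^\alpha\vd t .
\]
The constant does not depend on $\omega$. By mollification in time and monotone convergence, the inequality holds for our sequence $h$. Taking expectations finishes the proof.
\end{proof}

\subsection{Model equations in a half space: general noise}\label{sec:modelB}

Now $G=\Rp$, $q=p$ and $\alpha=0$. The coefficients $a(t),\sigma(t)$ are predictable, independent of $x$, satisfy \eqref{eq:par}, and
\[
|\sigma^1|^2\le2\rho\,a^{11}\qquad\text{for a fixed }\rho\in[0,1).
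\]
We write $\lambda=\lambda(p,\rho)$, $m=m_{p,\rho}$, and
\[
\nu=2p-\gamma,\qquad |h|_s^p=\E\int_0^\tau\!\!\int_{\Rp}|h|^px_1^s\vd x\vd t\quad(s\in\R).
\]
Here $\tau=\infty$ is allowed. The condition $2p-1-\lambda<\gamma<2p-1$ reads $1<\nu<1+\lambda$.

\begin{prop}\label{prop:B}
Let $1<\nu<1+\lambda$. Every solution of \eqref{eq:main} that vanishes for $|x|>1$ satisfies \eqref{eq:est}, with $C=C(n,p,\gamma,\kappa,K,\rho)$.
\end{prop}

The proof requires four lemmas. For $f,g$ square integrable on finite time intervals, the \emph{variational solution} is the usual solution with values in $H^1_0(\Rp)$. The first lemma is a variant of the energy estimate of \cite{KL}.

\begin{lem}\label{lem:energy}
Let $\nu>1$, $\eps>0$ and $\varrho=x_1+\eps$. Put $\Lambda=0$ if $\nu\le2$, and $\Lambda=K(\nu-1)(\nu-2)$ otherwise. Let $u$ be the variational solution of \eqref{eq:main} with $-\Lambda\varrho^{-2}u$ added to the drift. If $\nu<2$, assume that $u$ has bounded support. Then, with $C$ independent of $\eps$,
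\[
\E\iint\varrho^{-\nu}|u|^p\le C\,\E\iint\big(\varrho^{\gamma}|f|^p+\varrho^{\gamma-p}|g|^p\big).
\]
\end{lem}

\begin{proof}
Put $\phi=\varrho^{2-\nu}$, and define $\Psi$ by $\Psi(0)=\Psi'(0)=0$ and $\Psi''(s)=(|s|\wedge M)^{p-2}$. Apply It\^o's formula to $\int\Psi(u)\phi\vd x$ and integrate by parts. By \eqref{eq:par} and the inequality $s\Psi'(s)\ge\Psi(s)$,
\[
\E\iint\big(c\,\phi\Psi''|Du|^2+\Lambda\varrho^{-\nu}\Psi\big)\le\E\iint\big(a^{11}\phi''\Psi+\phi|\Psi'||f|+C\phi\Psi''|g|^2\big).
\]
Since $\phi''=(\nu-1)(\nu-2)\varrho^{-\nu}$, we have $a^{11}\phi''\le\Lambda\varrho^{-\nu}$. Hardy's inequality for $\Psi(u)^{1/2}$, together with $|\Psi'|^2\le C\Psi\Psi''$, gives $\int\varrho^{-\nu}\Psi\le C\int\phi\Psi''|Du|^2$. Also $|\Psi'|\le C\Psi^{1-1/p}$ and $\Psi''\le C\Psi^{1-2/p}$. So by Young's inequality the terms with $f$ and $g$ are bounded by a small multiple of $\E\iint\varrho^{-\nu}\Psi$ plus the asserted right-hand side. Absorb the former, which is finite for finite $\tau$, and let $M\to\infty$.
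\end{proof}

\begin{lem}\label{lem:interior}
For every $\gamma\in\R$, the variational solution of \eqref{eq:main} satisfies
\[
|D^2u|_\gamma+|Du|_{\gamma-p}\le C\big(|u|_{\gamma-2p}+|f|_\gamma+|g|_{\gamma-p}+|Dg|_\gamma\big).
\]
\end{lem}

This is the interior estimate of the weighted theory \cite{KL}. To obtain it, apply the whole-space estimate \cite[Theorem 4.10]{Kr99}, whose constant is independent of $\tau$, to cut-offs $\zeta(x_1)u$, first in $H^1_p$ and then in $H^2_p$. This bounds the $W^{2,p}$-norm of $u$ on $\{1<x_1<2\}$ by the $L^p$-norms of $u,f,g,Dg$ on $\{1/4<x_1<8\}$. Rescaling and summing over dyadic strips gives the lemma.

Next, let $B$ be an $n$-dimensional Wiener process on an auxiliary space $(\Omega',\PP')$. Put
\[
Z=\xi+\eta,\qquad\xi_t=\int_0^t\sigma\vd w,\qquad\eta_t=\int_0^t(2a-\sigma\sigma^*)^{1/2}\vd B .
\]
For fixed $\omega$, $\eta$ is a Gaussian process with independent increments. For $s<t$ define
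\[
\begin{gathered}
\mathcal E=\{x_1+Z^1_t-Z^1_r\ge0\text{ for all }r\in[s,t]\},\\
H_{s,t}(x_1)=\PP'(\mathcal E),\qquad S_{s,t}h(x)=\E'[h(x+Z_t-Z_s)\one_{\mathcal E}].
\end{gathered}
\]
Independence of the increments gives $S_{s,t}=S_{r,t}S_{s,r}$ for $s<r<t$.

\begin{lem}\label{lem:FK}
The variational solution with data $(F,0)$ is $v(t)=\int_0^tS_{s,t}F(s)\vd s$.
\end{lem}

\begin{proof}
Extend $F$ by zero. Let $v_M$ solve the equation in $\R^n$ with $-M\one_{\{x_1<0\}}v_M$ added to the drift. Translation by $\xi_t$ turns this into a parabolic PDE for each $\omega$. The Feynman--Kac formula for that PDE gives
\[
v_M(t,x)=\int_0^t\E'\Big[F(s,x+Z_t-Z_s)\exp\Big(-M\int_s^t\one_{\{x_1+Z^1_t-Z^1_r<0\}}\md r\Big)\Big]\md s .
\]
As $M\to\infty$, this converges to the asserted expression, by continuity of $Z$ and dominated convergence. On the other hand, the $L^2$ energy estimate bounds $v_M$ in $L^2(\Omega\times(0,\tau);H^1(\R^n))$ for finite $\tau$, and shows that $v_M\one_{\{x_1<0\}}\to0$ in $L^2$. Any weak limit therefore takes values in $H_0^1(\Rp)$ and is the variational solution.
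\end{proof}

In the next lemma $\|h(x_1)\|$ denotes the norm of $h(x_1,\cdot)$ in $L^p(\R^{n-1})$.

\begin{lem}\label{lem:kernel}
Let $2a^{11}\equiv1$ and $0<\mu<\lambda$. If $h$ is $\F_s\times\mathcal B(\Rp)$-measurable and $\ell=t-s>0$, then
\[
\E\|S_{s,t}h(x_1)\|^p\le Cx_1^\mu\,\ell^{-(1+\mu)/2}\int_0^\infty e^{-c(x_1-y)^2/\ell}\,\E\|h(y)\|^p\vd y .
\]
\end{lem}

\begin{proof}
We first show that constant coefficients are the worst case:
\begin{equation}\label{eq:worst}
\E[H_{s,t}(x_1)^p\mid\F_s]\le m(x_1/\sqrt{t-s}).
\end{equation}
For fixed $\omega$, $\eta^1$ has the law of $\int(\rho-|\sigma^1|^2)^{1/2}\md B'+\sqrt{1-\rho}\,B''$, where $B'$ and $B''$ are independent auxiliary Wiener processes. On the product space, $N=\xi^1+\int(\rho-|\sigma^1|^2)^{1/2}\md B'$ is a continuous martingale with quadratic variation $\rho t$. By L\'evy's theorem, its increments after time $s$ are independent of $\F_s$ and distributed as those of $\sqrt\rho\,W$. Now $H_{s,t}$ is the average over $B'$ of the $B''$-probability of $\mathcal E$, and the latter depends only on these increments. Jensen's inequality, time reversal and scaling give \eqref{eq:worst}.

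For fixed $\omega$, let $k(y)$ be the density of $x_1+Z^1_t-Z^1_s$ restricted to $\mathcal E$, and put $H=H_{s,t}(x_1)=\int k$. By the Minkowski and H\"older inequalities,
\[
\|S_{s,t}h(x_1)\|^p\le\Big(\int k(y)\|h(y)\|\vd y\Big)^p\le\int H^{p-1}k(y)\|h(y)\|^p\vd y .
\]
We estimate $J=\E[H^{p-1}k(y)\mid\F_s]$ in two ways.

Let $s'=s+\ell/2$. The increment $\eta^1_{s'}-\eta^1_s$ is independent of the later increments and has variance at least $(1-\rho)\ell/2$. Hence $k\le C\ell^{-1/2}H_{s',t}(x_1)$. Also $H\le H_{s',t}(x_1)$. Choose $\mu'\in(\mu,\lambda)$, so that $m(x)\le Cx^{\mu'}$ for all $x>0$. Then \eqref{eq:worst} gives
\[
J\le C\ell^{-1/2}(x_1/\sqrt\ell)^{\mu'}.
\]

Secondly, $H\le1$ and $k(y)\le C\ell^{-1/2}\exp(-|x_1-y+\xi^1_t-\xi^1_s|^2/(2\ell))$. The exponential martingale inequality gives $\PP(|\xi^1_t-\xi^1_s|>R\mid\F_s)\le2e^{-R^2/(2\ell)}$. Taking $R=|x_1-y|/2$, we obtain
\[
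J\le C\ell^{-1/2}e^{-(x_1-y)^2/(8\ell)} .
\]
The geometric mean of the two bounds, with weights $\mu/\mu'$ and $1-\mu/\mu'$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
By \eqref{eq:hardy}, cutting $u$ off near $x_1=0$ changes $u,f,g$ arbitrarily little in $\X_2,\X_0,\X_1$. So we may assume that they are supported in a compact subset of $\Rp$, and then $u$ is the variational solution. By Lemma \ref{lem:interior} and \eqref{eq:hardy}, it suffices to prove
\begin{equation}\label{eq:zero}
|u|_{-\nu}\le C(|f|_\gamma+|g|_{\gamma-p}).
\end{equation}
For $\nu\le2$ this is Lemma \ref{lem:energy} with $\eps\to0$. Let $2<\nu<1+\lambda$.

Continue the equation to all $t>0$ with $f=g=0$, $\sigma=0$ and $2a=KI$ after time $\tau$; from now on $\tau=\infty$. Use $\int_0^t2a^{11}\md s$ as a new time variable. With respect to the new filtration and new Wiener processes, this divides $a,f$ by $2a^{11}$ and $\sigma,g$ by $(2a^{11})^{1/2}$. It changes the norms by bounded factors. So we may assume that $2a^{11}\equiv1$.

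\emph{Step 1: a source in one strip.} Let $I_j=\{2^j\le x_1<2^{j+1}\}$. Let $F\in L^2\cap L^p$ be supported in $I_0$, and let $v$ be the variational solution with data $(F,0)$. Lemma \ref{lem:energy} with $\nu=2$ and $\eps\to0$ gives
\begin{equation}\label{eq:far}
|v|_{-2}\le C|F|_0 .
\end{equation}
Choose $\mu\in(\nu-1,\lambda)$. Set $v=F=0$ for $t\le0$. By Lemma \ref{lem:FK},
\[
v(t)=S_{t-1,t}v(t-1)+\int_{t-1}^tS_{s,t}F(s)\vd s .
\]
Apply Lemma \ref{lem:kernel} to both terms with $x_1\le1/2$. In the first, $e^{-c(x_1-y)^2}\le Cy^{-2}$. In the second, $|x_1-y|\ge1/2$ on the support of $F$, and $\ell^{-(1+\mu)/2}e^{-c/(4\ell)}$ is bounded. Integrating in $t$ and using \eqref{eq:far}, we get
\begin{equation}\label{eq:near}
\int_0^\infty\E\|v(t,x_1)\|^p\vd t\le Cx_1^\mu\big(|v|_{-2}^p+|F|_0^p\big)\le Cx_1^\mu|F|_0^p,\qquad x_1\le1/2 .
\end{equation}
Thus $|\one_{I_i}v|_{-\nu}^p$ is at most $C2^{i(2-\nu)}|F|_0^p$ for $i\ge-1$, by \eqref{eq:far}, and at most $C2^{i(1+\mu-\nu)}|F|_0^p$ for $i\le-2$, by \eqref{eq:near}. Since $2<\nu<1+\mu$, there is $\beta>0$ such that $|\one_{I_i}v|_{-\nu}\le C2^{-\beta|i|}|F|_\gamma$ for all $i\in\mathbb Z$.

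\emph{Step 2: a general source.} Let $F\in L^2$ with $|F|_\gamma<\infty$. Let $v$ and $v_j$ be the variational solutions with data $(F,0)$ and $(F\one_{I_j},0)$, so that $v=\sum_jv_j$. The class of coefficients is invariant under parabolic scaling. Hence Step 1 gives
\[
|\one_{I_i}v_j|_{-\nu}\le C2^{-\beta|i-j|}|F\one_{I_j}|_\gamma .
\]
Young's inequality for convolutions on $\mathbb Z$ yields
\begin{equation}\label{eq:source}
|v|_{-\nu}\le C|F|_\gamma .
\end{equation}

\emph{Step 3: the term $g$.} Let $z$ be the solution from Lemma \ref{lem:energy} with data $(0,g)$. Then $v=u-z$ is the variational solution of \eqref{eq:main} with data $(F,0)$, where $F=f+\Lambda\varrho^{-2}z$. Since $\gamma>0$, we have $|\varrho^{-2}z|_\gamma^p\le\E\iint\varrho^{-\nu}|z|^p$. Therefore \eqref{eq:source} and Lemma \ref{lem:energy} give
\[
\E\iint\varrho^{-\nu}|u|^p\le C|f|_\gamma^p+C\,\E\iint\varrho^{\gamma-p}|g|^p .
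\]
Letting $\eps\to0$ proves \eqref{eq:zero}.
\end{proof}

\subsection{A priori estimates}

We say that we are in \emph{case A} if the hypotheses of Theorem \ref{thm:A} and \eqref{eq:tan} hold, and in \emph{case B} if those of Theorem \ref{thm:B} and \eqref{eq:range} hold. In both cases $u\mapsto\sigma Du$ is bounded from $X_2$ to $X_1$. In case A this is because $Du$ is normal and $\sigma$ is tangent on $\pd G$.

In a chart, $\tilde u=u\circ\psi^{-1}$ solves an equation of the form \eqref{eq:main} with
\[
\tilde a=(D\psi\,a\,D\psi^*)\circ\psi^{-1},\qquad\tilde\sigma=(D\psi\,\sigma)\circ\psi^{-1},
\]
and an additional drift $\tilde bD\tilde u$ with bounded $\tilde b$. Near the origin, $d\circ\psi^{-1}(y)$ is comparable to $y_1$, and the assumptions on the coefficients are preserved with new constants and a new modulus $\tilde\varpi$. Since $D\psi_1$ is normal to $\pd G$, the value of $|\tilde\sigma^1|^2/(2\tilde a^{11})$ on $\{y_1=0\}$ is the quotient in \eqref{eq:rho}.

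\begin{prop}\label{prop:apriori}
In cases A and B, every solution of \eqref{eq:main} satisfies \eqref{eq:est}.
\end{prop}

\begin{proof}
For small $r>0$, take $x_l\in\pd G$ and $\zeta_l\in C_0^\infty(B_r(x_l))$ such that the balls have bounded overlap, $\|\zeta_l\|_{C^2}\le C_r$, and $\sum_l\zeta_l=1$ on $\{x\in G:d(x)<r/2\}$. In the chart at $x_l$, put $v_l=(\zeta_lu)\circ\psi^{-1}$ and $\sigma_l(t)=\tilde\sigma(t,0)$.

In case B put $a_l(t)=\tilde a(t,0)$. In case A, use the Lipschitz continuity of $\tilde\sigma$ to fix $r_1>0$, independent of $r$ and $l$, such that $2\tilde a-\sigma_l\sigma_l^*$ is uniformly positive on $B_{r_1}^+$. Then put $a_l=\chi\tilde a+(1-\chi)K_1I$, where $K_1$ is a large constant and $\chi\in C_0^\infty(B_{r_1})$ is a cut-off equal to $1$ on $B_{r_1/2}$.

For small $r$, $v_l$ solves \eqref{eq:main} in $\Rp$ with coefficients $a_l,\sigma_l$ and data
\[
f_l=(\tilde a-a_l)D^2v_l+f_l^0,\qquad g_l=(\tilde\sigma-\sigma_l)Dv_l+g_l^0 .
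\]
Here $f_l^0$ is $\tilde bDv_l$ plus the transform of $\zeta_lf-2a^{ij}D_i\zeta_lD_ju-u\,aD^2\zeta_l$, and $g_l^0$ is the transform of $\zeta_lg-u\,\sigma D\zeta_l$. In case A, the first term of $f_l$ vanishes. In that case $g_l$ also has zero trace, because $\tilde\sigma^1$ and the tangential derivatives of $v_l$ vanish on $\{y_1=0\}$. So in both cases $g_l$ takes values in $X_1$, and
\[
\tn{(f_l)}_0+\tn{(g_l)}_1\le C(r+\tilde\varpi(Cr))\tn{(v_l)}_2+C_r\mathcal N,
\]
where $\mathcal N=\|f\|_{\X_0}+\|g\|_{\X_1}+\|u\|_{\X_0}+\|Du\|_{\X_0}$.

Apply Proposition \ref{prop:A} in case A. In case B, apply Proposition \ref{prop:B} with $\rho=\rho_*$ to each $v_l$ and sum the $p$-th powers. The constants in these propositions do not depend on $r$. Fixing $r$ small enough, we obtain $\tn{(v_l)}_2\le C\mathcal N$, and hence $\|\sum_l\zeta_lu\|_{\X_2}\le C\mathcal N$.

The remainder $(1-\sum_l\zeta_l)u$ is supported where $d\ge r/2$, so the weight plays no role for it. We treat it by the argument of case A, with translations as charts, $r_1\le r/4$, a finer partition of unity, and Proposition \ref{prop:A} for $\cO=\R^n$. Together with \eqref{eq:interp}, this gives
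\begin{equation}\label{eq:lower}
\|u\|_{\X_2(\tau)}\le C\big(\|f\|_{\X_0(\tau)}+\|g\|_{\X_1(\tau)}+\|u\|_{\X_0(\tau)}\big),\qquad\tau\le T .
\end{equation}
By \eqref{eq:exp}, $L^q((0,T),t^\alpha\md t)\subset L^2(0,T)$. So the equation and the Burkholder inequality in $L^p$ imply
\begin{equation}\label{eq:gron}
\E\|u(t)\|_{X_0}^q\le C\big(\|u\|^q_{\X_2(t)}+\|f\|^q_{\X_0(t)}+\|g\|^q_{\X_1(t)}\big).
\end{equation}
Insert this into the last term of \eqref{eq:lower} and apply Gronwall's lemma to $\tau\mapsto\|u\|^q_{\X_2(\tau)}$.
\end{proof}

\subsection{Existence and uniqueness}

We prove Corollary \ref{cor:semi}, which contains the sufficiency parts of both theorems.

First take $2a=KI$ and $\sigma=0$, with $f,g$ independent of $u$ and $u_0=0$. By Proposition \ref{prop:apriori}, it is enough to solve the problem for a dense set of data. Let $f$ and $g$ be finite sums of terms $\one_{(s,t]\times A}\phi$, where $A\in\F_s$ and $\phi$ is smooth with compact support in $G$. Put $V=\int g\vd w\in\X_2$. We need to solve
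\[
\pd_tU=\tfrac K2\Delta U+f+\tfrac K2\Delta V
\]
with zero initial and boundary values. The free term has compact support and lies in $L^P(\Omega\times(0,T)\times G)$ for every finite $P$. Apply the classical $W^{1,2}_P$-theory \cite{LSU} to the equation for $e^{\langle x\rangle}U$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. It gives a predictable solution with
\[
e^{\langle x\rangle}U\in L^P\big(\Omega\times(0,T);W^{2,P}(G)\cap W_0^{1,P}(G)\big).
\]
Since $\int_Gd^se^{-\langle x\rangle}\md x<\infty$ for $s>-1$, H\"older's inequality with large $P$ gives $U\in\X_2$. Thus $u=U+V$ is a solution.

Next, for $\vartheta\in[0,1]$ consider the problem with zero initial data and with
\[
a_\vartheta=\vartheta a+(1-\vartheta)\tfrac K2I,\qquad\sigma_\vartheta=\vartheta\sigma,\qquad\text{free terms }\ \vartheta f(t,u)+f^\circ,\ \ \vartheta g(t,u)+g^\circ,
\]
where $(f^\circ,g^\circ)\in\X_0\times\X_1$. These coefficients satisfy our assumptions uniformly in $\vartheta$, and their quotient in \eqref{eq:rho} is at most $\rho_*$ in case B. Apply Proposition \ref{prop:apriori} to the difference of two solutions, use the hypothesis on $f,g$ with small $\eps$, and remove the $\X_0$-norm by \eqref{eq:gron} and Gronwall's lemma. This shows that solutions depend on $(f^\circ,g^\circ)$ in a Lipschitz way, with a constant independent of $\vartheta$. In particular they are unique.

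Passing from $\vartheta$ to $\vartheta'$ changes the right-hand side by a map $\X_2\to\X_0\times\X_1$ with Lipschitz constant $C|\vartheta-\vartheta'|$. By the contraction principle, solvability extends from $\vartheta=0$ to $\vartheta=1$ in steps of fixed length. The estimate follows by comparison with $u=0$.

Finally, by the trace method of interpolation there is an $\F_0$-measurable function $V$ with $V(0)=u_0$ and $\|V\|_{\X_2}+\|\pd_tV\|_{\X_0}\le C\|u_0\|_{L^q(\Omega;X_{\rm tr})}$. Since $\sigma DV\in\X_1$, subtracting $V$ reduces the problem to zero initial data. \qed

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}: necessity}\label{sec:nec}

Both proofs magnify a small cylinder at the boundary. Since the coefficients are only predictable, we choose the cylinder by the following lemma.

\begin{lem}\label{lem:density}
Let $\Sigma\subset(\tau_0,T]\times\Omega$ be predictable and of positive measure, and let $\delta\in(0,1)$. There are $r\in(0,\delta]$, $t_0\in[\tau_0,T-r^2]$ and $A\in\F_{t_0}$ with $\PP(A)>0$ such that $\Sigma$ occupies at least the fraction $1-\delta$ of $(t_0,t_0+r^2]\times A$.
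\end{lem}

\begin{proof}
Predictable rectangles generate $\mathcal P$ and can be subdivided in time. So there is a finite disjoint union $\Sigma'$ of rectangles of the stated form such that the measure of $\Sigma'\setminus\Sigma$ is less than $\delta$ times that of $\Sigma'$. One of these rectangles has the required property.
\end{proof}

Given a chart $\psi$ and such $r,t_0,A$, put $\tau=t_0+r^2$. For a function $h$ on $(0,1]\times\Rp$ with bounded support, and $\delta$ small, define on $(0,\tau]\times G$
\[
\cT h(t,x)=\one_A\one_{\{t>t_0\}}\,h\big((t-t_0)/r^2,\psi(x)/r\big).
\]
We write $\E_A$ for expectation conditional on $A$. By $o(1)$ we mean a quantity that tends to zero as $\delta\to0$ with all other parameters fixed.

\subsection{Necessity of tangency}

Assume the hypotheses of Theorem \ref{thm:A}, and let the problem be well posed.

\emph{Step 1: a second boundary condition.} Let $u$ be a solution with $g=0$. In a chart, write $\md\tilde u=u_{\rm D}\vd t+u_{\rm S}\vd w$, where $u_{\rm S}=\tilde\sigma D\tilde u$. Let $\phi_\eps(y)=\eps^{-1}\one_{\{y_1<\eps\}}\phi(y')$, with $\phi$ smooth and supported near the origin, and put $N_\eps=(\tilde u,\phi_\eps)$. Since $\gamma<p-1$ and $\tilde u$ has zero trace,
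\[
|N_\eps|\le C\eps\|u\|_{X_2},\qquad|(u_{\rm D},\phi_\eps)|\le C\eps^{-(1+\gamma)/p}(\|u\|_{X_2}+\|f\|_{X_0}).
\]
By It\^o's formula, for a.e. $t$,
\[
\E\int_0^t|(u_{\rm S},\phi_\eps)|^2\md s=\E N_\eps(t)^2-2\E\int_0^tN_\eps\,(u_{\rm D},\phi_\eps)\vd s\longrightarrow0\qquad(\eps\to0).
\]
Hence $u_{\rm S}$ has zero trace. The tangential derivatives of $\tilde u$ also have zero trace, so
\begin{equation}\label{eq:neu}
\tilde\sigma^1D_1\tilde u=0\quad\text{on }\{y_1=0\},\ \text{ for a.e. }(t,\omega).
\end{equation}

\emph{Step 2: rescaling.} Suppose that \eqref{eq:tan} fails. Then there are a chart, numbers $c_0,\tau_0>0$, and a predictable set $\Sigma\subset(\tau_0,T]\times\Omega$ of positive measure on which $|\tilde\sigma^1(t,0)|\ge c_0$. Apply Lemma \ref{lem:density} to $\Sigma$. For $R\ge2$, let $F$ be the indicator of $\{y\in B_R^+:y_1<1\}$, and let $u$ be the solution on $[0,\tau]$ with $f=\cT F$ and $g=0$.

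By uniqueness, $u=0$ on $[0,t_0]$. On $(t_0,\tau)$ the weight $t^\alpha$ is comparable to $1$. The equation and \eqref{eq:est} give $\|u\|_{\X_0}\le Cr^2\|f\|_{\X_0}+Cr\|Du\|_{\X_0}$. Using \eqref{eq:interp} with $\eps$ a large multiple of $r$, we get
\[
r^{-2}\|u\|_{\X_0}+r^{-1}\|Du\|_{\X_0}+\|D^2u\|_{\X_0}\le C\|f\|_{\X_0}.
\]
So for small $\delta$, the function $v(t,y)=r^{-2}\tilde u(t_0+r^2t,ry)$ satisfies
\begin{equation}\label{eq:vbound}
\Big(\E_A\int_0^1\|v\|^q_{W^{2,p}(B^+_{3R},\,y_1^\gamma\md y)}\md t\Big)^{1/q}\le CR^{(n-1)/p},
\end{equation}
with $C$ independent of $R$ and $\delta$. By \eqref{eq:neu} and the Lipschitz continuity of $\tilde\sigma$, we have $D_1v=0$ on $\{y_1=0,|y|<2R\}$ outside a set of $(t,\omega)$ of conditional measure at most $\delta$.

\emph{Step 3: a test function.} Evaluate $\tilde a$ and $\tilde b$ at $(t_0+r^2t,ry)$, and let $\bar a(t)$ be the average of $\tilde a$ over $y\in B_{2R}^+$. Take cut-offs $\chi_0(t)$, equal to $1$ for $t\le1/2$ and to $0$ at $t=1$, and $\chi\in C_0^\infty(B_2)$, equal to $1$ on $B_1$. For $\beta\ge1$ put
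\[
\varphi(t,y)=\chi_0(t)\chi(y/R)\exp\Big(-\beta y_1-\beta^2\int_0^t\bar a^{11}\md s\Big).
\]
This function is adapted and Lipschitz in time. Test the equation for $v$ with $\varphi$, and integrate the term $\bar aD^2v$ by parts:
\begin{align*}
\E_A\int_0^1(F,\varphi)\vd t=-\E_A\int_0^1\Big[&(v,\pd_t\varphi+\bar aD^2\varphi)-\bar a^{11}\int_{y_1=0}\varphi D_1v\vd y'\\
&+\big((\tilde a-\bar a)D^2v+r\tilde bDv,\varphi\big)\Big]\md t .
\end{align*}

The left-hand side is at least $c\beta^{-3}R^{n-1}$. On the right, the exponential is annihilated by $\pd_t+\bar aD^2$, so
\[
|\pd_t\varphi+\bar aD^2\varphi|\le C(e^{-c\beta^2}+\beta/R)\,e^{-y_1}\one_{B_{2R}} .
\]
The weight $y_1^{-\gamma/(p-1)}$ is integrable at zero. So H\"older's inequality and \eqref{eq:vbound} bound the first term by $C(e^{-c\beta^2}+\beta/R)R^{n-1}$. By the trace inequality and the end of Step 2, the boundary term is at most $C\delta^{1/2}R^{n-1}$. The last term is $o(1)$, because $\tilde a-\bar a$ is bounded and, by \eqref{eq:vmo}, tends to zero in $L^1(B_{2R}^+)$ uniformly in $(t,\omega)$.

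Letting $\delta\to0$ and then $R\to\infty$, we obtain $c\beta^{-3}\le Ce^{-c\beta^2}$ for all $\beta\ge1$. This is impossible, and Theorem \ref{thm:A} is proved. \qed

\subsection{Necessity of the range of weights}

Assume the hypotheses of Theorem \ref{thm:B}, and let the problem be well posed. With $\nu=2p-\gamma$ and $\lambda=\lambda(p,\rho_*)$, we must show that $\nu<1+\lambda$. Since $\lambda>1$, we may assume that $\nu>2$, that is, $\gamma<\gamma_0:=2p-2$. By Section \ref{sec:suff}, the problem is well posed for $\gamma_0$. We indicate the weight by a superscript, and use the notation $|\cdot|_s$ of Subsection \ref{sec:modelB} on the time interval $(0,1)$.

\emph{Step 1: well-posedness is an open condition.} Let $\varphi$ be a regularized distance: it is comparable to $d$, and $|D\varphi|+d|D^2\varphi|\le C$. By \eqref{eq:hardy}, for small $\eps>0$ multiplication by $\varphi^{-\eps}$ is an isomorphism from $X_m^{\gamma-p\eps}$ onto $X_m^\gamma$. The equation for $v=\varphi^{-\eps}u$ differs from \eqref{eq:main} by the terms
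\[
2\eps\varphi^{-1}a^{ij}D_i\varphi D_jv+v\,\varphi^{-\eps}aD^2(\varphi^\eps)\quad\text{and}\quad\eps v\,\varphi^{-1}\sigma D\varphi
\]
in the drift and the noise. By \eqref{eq:hardy}, they define an operator $X_2^\gamma\to X_0^\gamma\times X_1^\gamma$ of norm $O(\eps)$. So the problem is also well posed for $\gamma-p\eps$. It is therefore enough to prove that well-posedness implies $\nu\le1+\lambda$.

\emph{Step 2: passage to constant coefficients.} Fix a chart and a point $(\bar a,\bar\sigma)$ in the essential range of $(t,\omega)\mapsto(\tilde a,\tilde\sigma)(t,0)$. By a suitable choice of both, $\bar\rho=|\bar\sigma^1|^2/(2\bar a^{11})$ can be made arbitrarily close to $\rho_*$. For $M\ge2$, let $F=\one_{B_{2M}^+}$. Let $\bar u$ be the variational solution on $[0,1]\times\Rp$ with coefficients $\bar a,\bar\sigma$ and data $(F,0)$. We claim that
\begin{equation}\label{eq:claim}
|\bar u|_{-\nu}^p\le CM^{n+\gamma},
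\end{equation}
with $C$ independent of $M$, the chart, and $(\bar a,\bar\sigma)$.

By Lemmas \ref{lem:energy} and \ref{lem:interior}, the norms $|\bar u|_{\gamma_0-2p}$, $|D\bar u|_{\gamma_0-p}$ and $|D^2\bar u|_{\gamma_0}$ are finite. Fix a compact set $Q\subset\Rp$ and $\eps>0$. Take $\zeta\in C_0^\infty(\Rp)$ with $|\zeta|+y_1|D\zeta|+y_1^2|D^2\zeta|\le C$ and $\zeta=1$ on a compact set containing $Q$. If this set is large enough, $U=\zeta\bar u$ solves the constant coefficient equation with data $(F+f_\zeta,g_\zeta)$, where
\[
|f_\zeta|_{\gamma_0}+|g_\zeta|_{\gamma_0-p}+|Dg_\zeta|_{\gamma_0}\le\eps .
\]

Apply Lemma \ref{lem:density} to the set on which $(\tilde a,\tilde\sigma)(t,0)$ is within $\delta$ of $(\bar a,\bar\sigma)$. Let $\bar u$ be driven by the Wiener processes $r^{-1}(w_{t_0+r^2t}-w_{t_0})$. They are independent of $A$, so the law of $U$ under $\PP(\cdot\mid A)$ does not depend on $\delta$. The function $u_r=r^2\cT U$ solves \eqref{eq:main} on $[0,\tau]$ with data $(\cT F+f',g')$, where
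\[
f'=\cT\big(f_\zeta+(\bar a-\tilde a)D^2U-r\tilde bDU\big),\qquad g'=r\,\cT\big(g_\zeta+(\bar\sigma-\tilde\sigma)DU\big).
\]
Here the coefficients are evaluated at $(t_0+r^2t,ry)$. On the support of $\zeta$, the differences $\bar a-\tilde a$ and $\bar\sigma-\tilde\sigma$ are bounded, and they are uniformly $o(1)$ outside a set of $(t,\omega)$ of conditional measure at most $\delta$. The $y$-gradient of $\tilde\sigma$ is $O(r)$. Since $|DU|^p+|D^2U|^p$ is integrable and has a fixed law, we obtain
\[
\|f'\|_{\X_0^{\gamma_0}}+\|g'\|_{\X_1^{\gamma_0}}\le(C\eps+o(1))N_{\gamma_0},\qquad\text{where }N_s^p=\PP(A)\,r^{n+2+s}.
\]

Let $u\in\X_2^\gamma(\tau)\subset\X_2^{\gamma_0}(\tau)$ be the solution with data $(\cT F,0)$. Well-posedness for $\gamma$ and for $\gamma_0$, together with \eqref{eq:hardy}, gives
\[
\|d^{-2}u\|_{\X_0^\gamma}\le CM^{(n+\gamma)/p}N_\gamma,\qquad\|d^{-2}(u-u_r)\|_{\X_0^{\gamma_0}}\le(C\eps+o(1))N_{\gamma_0}.
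\]
On $\psi^{-1}(rQ)$ the ratio $d/r$ lies between two positive constants depending on $Q$. So on this set the second bound also holds with $\gamma$ in place of $\gamma_0$, up to a factor $C_Q$. By the triangle inequality and rescaling,
\[
|\one_Q\bar u|_{-\nu}\le CM^{(n+\gamma)/p}+C_Q(\eps+o(1)).
\]
Let $\delta\to0$, then $\eps\to0$, and then $Q\uparrow\Rp$. This proves \eqref{eq:claim}.

\emph{Step 3: a lower bound.} Let $0<x<1/2$, $x\le y_1\le2x$, $|y'|\le1$ and $1/2\le t\le1$. Lemma \ref{lem:FK} gives
\[
H_{0,t}(x)\le2\bar u(t,y)+\PP'\Big(\sup_{s\le t}|Z_t-Z_s|\ge M\Big).
\]
The coefficients are constant, so $\E H_{0,t}(x)^p=m_{p,\bar\rho}(x/\sqrt{2\bar a^{11}t})\ge m_{p,\bar\rho}(cx)$. The $p$-th moment of the last term is at most $Ce^{-cM^2}$. Take $p$-th moments, integrate over these $(t,y)$ against $y_1^{-\nu}$, and use \eqref{eq:claim}:
\[
m_{p,\bar\rho}(cx)\le Cx^{\nu-1}M^{n+\gamma}+Ce^{-cM^2}.
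\]
For fixed $x$, $m_{p,\rho}(x)$ is continuous in $\rho$, because the minimum of a Brownian motion over $[0,1]$ has no atoms. So the inequality also holds with $\rho_*$ in place of $\bar\rho$. Taking $M=\log(1/x)$ and letting $x\downarrow0$, we get $\lambda\ge\nu-1$. By Step 1, Theorem \ref{thm:B} is proved. \qed

\begin{thebibliography}{99}
\bibitem{AV20} A. Agresti, M. Veraar, Stability properties of stochastic maximal $L^p$-regularity, J. Funct. Anal. 278 (2020).
\bibitem{AV22} A. Agresti, M. Veraar, Nonlinear parabolic stochastic evolution equations in critical spaces. Part I, Nonlinearity 35 (2022); arXiv:2001.00512.
\bibitem{AV24} A. Agresti, M. Veraar, Stochastic maximal $L^p(L^q)$-regularity for second order systems with periodic boundary conditions, Ann. Inst. Henri Poincar\'e Probab. Stat. 60 (2024); arXiv:2106.01274.
\bibitem{BS} R. Ba\~nuelos, R.G. Smits, Brownian motion in cones, Probab. Theory Related Fields 108 (1997) 299--319.
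\bibitem{DK} H. Dong, D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights, Trans. Amer. Math. Soc. 370 (2018); arXiv:1603.07844.
\bibitem{Du} K. Du, $W^{2,p}$-solutions of parabolic SPDEs in general domains, Stochastic Process. Appl. 130 (2020) 1--19.
\bibitem{Du26} K. Du, Schauder estimates and classical solutions of the Dirichlet problem for stochastic parabolic equations, arXiv:2604.17973.
\bibitem{Fl} F. Flandoli, Dirichlet boundary value problem for stochastic parabolic equations: compatibility relations and regularity of solutions, Stochastics Stochastics Rep. 29 (1990) 331--357.
\bibitem{FH} S. Friedland, W.K. Hayman, Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions, Comment. Math. Helv. 51 (1976) 133--161.
\bibitem{GG} M. Gerencs\'er, I. Gy\"ongy, A Feynman--Kac formula for stochastic Dirichlet problems, Stochastic Process. Appl. 129 (2019) 995--1012.
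\bibitem{Gr} L. Grafakos, Classical Fourier Analysis, 3rd ed., Springer, 2014.
\bibitem{Kim} K.-H. Kim, On stochastic partial differential equations with variable coefficients in $C^1$ domains, Stochastic Process. Appl. 112 (2004) 261--283.
\bibitem{KR} K.-H. Kim, J. Ryu, The Neumann problem for stochastic partial differential equations, arXiv:2610.24493.
\bibitem{Kr94} N.V. Krylov, A $W^n_2$-theory of the Dirichlet problem for SPDEs in general smooth domains, Probab. Theory Related Fields 98 (1994) 389--421.
\bibitem{Kr99} N.V. Krylov, An analytic approach to SPDEs, in: Stochastic Partial Differential Equations: Six Perspectives, Amer. Math. Soc., 1999, 185--242.
\bibitem{Kr03} N.V. Krylov, Brownian trajectory is a regular lateral boundary for the heat equation, SIAM J. Math. Anal. 34 (2003) 1167--1182.
\bibitem{Kr09} N.V. Krylov, On divergence form SPDEs with VMO coefficients in a half space, Stochastic Process. Appl. 119 (2009); arXiv:0806.1963.
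\bibitem{Kr11} N.V. Krylov, On the It\^o--Wentzell formula for distribution-valued processes and related topics, Probab. Theory Related Fields 150 (2011) 295--319.
\bibitem{KL} N.V. Krylov, S.V. Lototsky, A Sobolev space theory of SPDEs with constant coefficients in a half space, SIAM J. Math. Anal. 31 (1999) 19--33.
\bibitem{Ku} A. Kufner, Weighted Sobolev Spaces, Wiley, 1985.
\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{Le} S. Ledger, Sharp regularity near an absorbing boundary for solutions to second order SPDEs in a half-line with constant coefficients, Stoch. Partial Differ. Equ. Anal. Comput. 2 (2014); arXiv:1303.6894.
\bibitem{LV} N. Lindemulder, M. Veraar, The heat equation with rough boundary conditions and holomorphic functional calculus, J. Differential Equations 269 (2020) 5832--5899.
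\bibitem{NVW} J. van Neerven, M. Veraar, L. Weis, Stochastic maximal $L^p$-regularity, Ann. Probab. 40 (2012) 788--812.
\bibitem{PV} P. Portal, M. Veraar, Stochastic maximal regularity for rough time-dependent problems, Stoch. Partial Differ. Equ. Anal. Comput. 7 (2019); arXiv:1810.01183.
\end{thebibliography}
\end{document}
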